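\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, bbm, enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage[letterpaper, margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MML}{\mathrm{MML}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Krk}{\mathrm{K_{rk=0}}}
\newcommand{\KSL}{\mathrm{K^{SL}_{rk=0}}}
\newcommand{\KML}{\mathrm{K^{ML}_{rk=0}}}
\newcommand{\Vect}{\mathrm{Vect}}
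\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\SmS}{\mathbf{Sm}_S}
\newcommand{\sph}{\mathbbm{1}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\thom}{th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\title{A Gysin sequence for metalinear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic Thom spectra, metalinear algebraic cobordism, Gysin sequence}
\subjclass[2020]{Primary 14F42; Secondary 55P42}

\begin{document}

\begin{abstract}
Nandy and Zolotarev proved that, over any qcqs scheme, the forgetful morphism $\MSL\to\MML$ is a split monomorphism of $\MSL$-modules with cofiber $\Sigma^{2,1}\MGL$. They also identified the map to the cofiber and classified the splittings. We give a short proof of all these statements. We show that their cofiber sequence is the smash product of $\MSL$ with one Gysin sequence over $\B\Gm$, which splits already in the stable motivic homotopy category. The formula for the map to the cofiber then reduces to the definition of the first Chern class.
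\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's spectrum $\MGL$ \cite{Voe} carries Thom classes for all vector bundles. Quadratic cohomology theories, such as hermitian K-theory, have Thom classes only for bundles with extra structure on the determinant. Requiring a trivialization of the determinant leads to the spectrum $\MSL$ of Panin and Walter \cite{PW}. Requiring a square root of it leads to the metalinear algebraic cobordism spectrum $\MML$, also written $\MSL^c$; see \cite[Remark 7.11]{HJNY}, \cite[\S 6.3]{BW} and \cite[\S 3]{NZ}.

\subsection{The splitting theorem}
Motivated by a question of Morel, Ahina Nandy and Egor Zolotarev determined the difference between $\MSL$ and $\MML$. The purpose of this note is to give a simpler proof of their main theorem. In the statement, $\sqrt{\det}$ is the chosen square root of the determinant of the universal stable oriented bundle, and $[-1]_F$ is the inverse for the formal group law of $\MGL$.

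\begin{theoremintr}[{\cite[Theorem A]{NZ}}]\label{thmA}
Over any qcqs scheme $S$ the following hold.
\begin{enumerate}
\item There is a split cofiber sequence of $\MSL$-modules
\[ \MSL\xrightarrow{\ i\ }\MML\xrightarrow{\ \partial\ }\Sigma^{2,1}\MGL\xrightarrow{\ 0\ }\Sigma^{1,0}\MSL \]
in which $i$ is the forgetful morphism.
\item The Thom isomorphism takes the characteristic class $[-1]_F(c_1(\sqrt{\det}))$ to $\partial$. Up to homotopy, $\partial$ is the only $\MSL$-linear map with this property.
\item The homotopy classes of $\MSL$-linear splittings of the sequence correspond bijectively to the classes $t\in\MSL^{2,1}(\Th_{\Proj^\infty}(\struct(-2)))$ with $t|_{\Proj^0}=\Sigma^{2,1}1$.
\end{enumerate}
\end{theoremintr}

Here is the idea. Let $\LL$ be the universal line bundle over $\B=\B\Gm$, and write $\B^\xi$ for the Thom spectrum of a virtual bundle $\xi$ over $\B$. The complement of the zero section of $\LL^\vee$ is a point. Its Gysin sequence, twisted by $\LL-\LL^\vee$, therefore reads
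\begin{equation}\label{eq:intro}
\sph\longrightarrow \B^{\LL-\LL^\vee}\longrightarrow \B^{\LL}.
\end{equation}
The virtual bundles $\LL-\LL^\vee$ and $\LL$ have determinants $\LL^{\otimes2}$ and $\LL$. It follows that smashing \eqref{eq:intro} with $\MSL$ gives $\MSL\to\MML\to\Sigma^{2,1}\MGL$. The second map is the zero section of $\LL^\vee$, so it is given by $c_1(\LL^\vee)$. The sequence splits because $\LL$ and $\LL^\vee$ have the same Thom spectrum fiberwise.

\subsection{Relation to earlier work}
The only earlier proof we know is the one in \cite[\S 4]{NZ}. It identifies $\MML$ with $\MSL\wedge\Sigma^{-2,-1}\Th_{\Proj^\infty}(\struct(-2))$, removes the square twist by a zigzag of three equivalences of $\MSL$-modules, and then applies the known description of $\MGL$ as a free $\MSL$-module. One of the three equivalences does not preserve Thom classes. To find $\partial$, the effect of each of them on $\MGL$-cohomology is computed \cite[Lemmas 4.13--4.15 and 4.17]{NZ}. The uniqueness of $\partial$ is deduced from the cohomology of the metalinear Grassmannians \cite[Lemmas 4.20 and 4.22]{NZ}.

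Our proof contains neither the zigzag nor these computations. The sequence \eqref{eq:intro} produces the cofiber and $\partial$ directly. The equivalence between the Thom spectra of $\LL$ and $\LL^\vee$ serves only to show that a retraction exists, so its effect on cohomology is irrelevant. We also replace the plus construction in \cite[\S 4.1]{NZ} by a short descent argument. No result of \cite{NZ} is used in the proof.

The new step is the use of \eqref{eq:intro}; the two tools applied to it are known, and we include their proofs. The first is the shearing argument of Lemma~\ref{lem:free}, which is that of \cite[Proposition 4.9 and Theorem 4.12]{NZ}, stated for an arbitrary section; see also \cite[\S 16.5]{BH}. For $\MGL$ its conclusion is due to Nandy \cite[Theorem 1.1]{Nan} and Zolotarev \cite[Corollary 3.3]{Zol}, and in topology to Conner and Floyd \cite{CF}. The second is the twisted Gysin sequence, a standard device in bordism theory (see \cite{Smith}, and compare \cite[Theorem A(2)]{Zol}). The observation that it identifies the Thom spaces of a line bundle and its dual is Ananyevskiy's \cite[Lemma 4.1]{Ana}; see also R\"ondigs \cite[Lemma 4.2]{Ron}. The comparison of $\LL\oplus\LL$ with $\LL\oplus\LL^\vee$, from which our twist is built, occurs in \cite[Lemma 4.15]{NZ} and goes back to \cite[Theorem 4.3]{Ana}.

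\subsection{Outline}
Section~\ref{sec:prelim} sets up the K-theory sheaves and lists the properties of Thom spectra that we quote. Section~\ref{sec:main} constructs \eqref{eq:intro} and proves Theorem~\ref{thmA}.

\subsection{Notations and conventions}
We fix a qcqs scheme $S$. Presheaves are presheaves of spaces on the category $\SmS$ of qcqs smooth $S$-schemes, sheaves are Zariski sheaves, and $*$ is the final presheaf. The unit of the stable motivic $\infty$-category $\SH(S)$ is $\sph$. We write $\B=\Pic=\B\Gm$ for the stack of line bundles. It is an $\Einf$-group under tensor product, pointed by $\struct$, and $\LL$ is the line bundle classified by $\id_\B$. The Thom space of a vector bundle $\mathcal{E}$ is $\mathcal{E}/\mathcal{E}^\circ$, where $\mathcal{E}^\circ$ is obtained by deleting the zero section. A splitting of a cofiber sequence means a retraction of its first map or, equivalently, a section of its second map.

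\section{Preliminaries on K-theory and Thom spectra}\label{sec:prelim}
In this section we define the three cobordism spectra, and check that the determinant and its square root have the same fiber on K-theory.

\subsection{K-theory of oriented vector bundles}
An \emph{oriented vector bundle} is a vector bundle $\mathcal{E}$ with a line bundle $\ell$ and an isomorphism $\det\mathcal{E}\cong\ell^{\otimes2}$. We denote it by $(\mathcal{E},\ell)$ when the isomorphism is evident. Let
\[ \Vect^{\SL}_\ev\to\Vect^{\ML}_\ev\to\Vect_\ev \]
be the stacks of even rank vector bundles with trivialized determinant, with an orientation, and with no further structure. Since the ranks are even, these are maps of $\Einf$-monoids under direct sum, and so are
\begin{equation}\label{eq:dets}
\det\colon\Vect_\ev\to\B\qquad\text{and}\qquad \sqrt{\det}\colon\Vect^{\ML}_\ev\to\B,\quad(\mathcal{E},\ell)\mapsto\ell .
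\end{equation}
By definition, both maps in \eqref{eq:dets} have fiber $\Vect^\SL_\ev$.

\begin{definition}
Let $(-)^\gp$ denote group completion in sheaves, that is, sectionwise group completion followed by sheafification. The sheaves of $\Einf$-groups $\KSL\to\KML\to\Krk$ are the rank zero parts of the group completions of the three stacks above. By cofinality, $\Krk$ is the rank zero part of the usual K-theory sheaf $\K$.
\end{definition}

\begin{lemma}\label{lem:fiber}
The maps \eqref{eq:dets} induce fiber sequences of presheaves of $\Einf$-groups
\[ \KSL\to\Krk\xrightarrow{\det}\B\qquad\text{and}\qquad\KSL\to\KML\xrightarrow{\sqrt{\det}}\B. \]
\end{lemma}
\begin{proof}
Let $A\to\B$ be a map of sheaves of $\Einf$-monoids with fiber $A_0$. It suffices to show that $A^\gp\to\B$ has fiber $A_0^\gp$; we then restrict to rank zero.

Line bundles are locally trivial, so $*\to\B$ is an effective epimorphism, with \v{C}ech nerve $\Gm^{\times\bullet}$. By base change, $A$ is the geometric realization of the \v{C}ech nerve $A_\bullet$ of $A_0\to A$. The map of simplicial $\Einf$-monoids $A_\bullet\to\Gm^{\times\bullet}$ is cartesian, which means that each vertex of $[n]$ gives an equivalence $A_n\simeq A_0\times\Gm^{\times n}$. Group completion is a left adjoint, so it preserves geometric realizations, and also finite products, as these are coproducts. Hence $A^\gp_\bullet\to\Gm^{\times\bullet}$ is again cartesian, with realization $A^\gp\to\B$. These realizations are computed on underlying sheaves. In an $\infty$-topos, a cartesian map of diagrams is the base change of its colimit \cite[Theorem 6.1.3.9]{HTT}. Thus $A_0^\gp\simeq A^\gp\times_\B *$.
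\end{proof}

\begin{remark}
The two sequences are those of \cite[Example 3.3.4]{EHKSY} and \cite[Corollary 4.7]{NZ}. If $\KML$ is instead defined as the pullback of $\det$ along the squaring map of $\B$, as in \cite[Remark 7.11]{HJNY}, the second is immediate from the first.
\end{remark}

\subsection{Motivic Thom spectra}
Let $\J\colon\K\to\Pic(\SH)$ be the map of $\Einf$-groups that sends a vector bundle over $X$ to its Thom spectrum in $\SH(X)$. A \emph{virtual bundle} over a presheaf $Y$ is a map $\xi\colon Y\to\K$. Its Thom spectrum is
\[ Y^\xi:=\colim_{(f\colon X\to S)\in\SmS,\ y\in Y(X)} f_\#\J(\xi(y))\in\SH(S). \]
Thus $Y^0=\Sigma^\infty_{\Proj^1}Y_+$ and $Y^{\xi+1}=\Sigma^{2,1}Y^\xi$, and $Y^{\mathcal{E}}=\Th_Y(\mathcal{E})$ for a vector bundle over a smooth ind-scheme. We write $\M(g)$ for the map of Thom spectra induced by a map $g$ over $\K$. We quote three facts from Bachmann and Hoyois \cite[\S 16]{BH}.
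\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The functor $\M\colon(Y,\xi)\mapsto Y^\xi$ preserves colimits and is symmetric monoidal, with $Y^\xi\wedge Z^\zeta\simeq(Y\times Z)^{\xi\boxplus\zeta}$.
\item\label{T2} It inverts the maps over $\K$ that are motivic equivalences \cite[Proposition 16.9(2) and Remark 16.11]{BH}.
\item\label{T3} It sends $\KSL$ and $\Krk$ to $\MSL$ and $\MGL$ \cite[Theorem 16.13 and Example 16.22]{BH}.
\end{enumerate}

\begin{definition}
Let $\gamma^\SL$ and $\gamma^\ML$ be the forgetful maps from $\KSL$ and $\KML$ to $\K$. The spectrum $\MML$ is the Thom spectrum of $\gamma^\ML$. By \ref{T1} and \ref{T3} we obtain forgetful maps of $\Einf$-rings $\MSL\xrightarrow{i}\MML\to\MGL$.
\end{definition}

If $\xi$ has rank $r$, applying $\M$ to $\xi-r\colon Y\to\Krk$ gives the \emph{Thom class} $\thom(\xi)\in\MGL^{2r,r}(Y^\xi)$. For example, $\thom(\gamma^\SL)$ is the forgetful map $\MSL\to\MGL$. Thom classes are natural in $Y$, and $\thom(\xi\boxplus\zeta)=\thom(\xi)\times\thom(\zeta)$ by \ref{T1}. The \emph{Thom isomorphism} \cite[16.28]{BH} is the map $a\mapsto a\cup\thom(\xi)$, where the cup product is the pullback of the external product along the diagonal $Y^\xi\to Y^0\wedge Y^\xi$. The first Chern class $c_1(\ell)$ of a line bundle is the pullback of $\thom(\ell)$ along the zero section. As $\ell\otimes\ell^\vee$ is trivial, $c_1(\ell^\vee)=[-1]_F(c_1(\ell))$.

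\begin{remark}
The characteristic class in Theorem~\ref{thmA} lies in $\MGL^{2,1}(\KML)$. In \cite{NZ} the same class is written on the infinite metalinear Grassmannian, a motivically equivalent model of $\KML$. We do not need this model.
\end{remark}

\section{The Gysin sequence and the splitting theorem}\label{sec:main}
In this section we first recognize $\MGL$ and $\MML$ as free $\MSL$-modules on Thom spectra over $\B$. We then relate these Thom spectra by a Gysin sequence and read off the theorem.

\subsection{Free \texorpdfstring{$\MSL$}{MSL}-modules}

\begin{lemma}\label{lem:free}
Let $(H,q,\mathrm{E})$ be either $(\Krk,\det,\MGL)$ or $(\KML,\sqrt{\det},\MML)$. Let $s\colon\B\to H$ be a map of pointed presheaves with $qs\simeq\id$, and let $\xi$ be its underlying virtual bundle. Then the $\MSL$-linear extension
\[ \varphi_s\colon\MSL\wedge\B^\xi\to\mathrm{E} \]
of $\M(s)$ is an equivalence. If $j\colon\sph\to\B^\xi$ is induced by the base point, then $\varphi_s\circ(\id\wedge j)$ is the forgetful map $\MSL\to\mathrm{E}$.
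\end{lemma}
\begin{proof}
By \ref{T1}, the map underlying $\varphi_s$ is $\M(m_s)$, where
\[ m_s\colon\KSL\times\B\to H,\qquad (v,b)\mapsto v+s(b). \]
This is a map over $\B$. By Lemma~\ref{lem:fiber}, on the fibers over $b\in\B(X)$ it is the translation $q^{-1}(\struct)\to q^{-1}(b)$ by $s(b)$, which is invertible because $H(X)$ is a group. Hence $m_s$ is an equivalence. Since $s$ is pointed, $\M(s)\circ j$ is the unit of $\mathrm{E}$, which gives the last claim.
\end{proof}

\begin{construction}\label{con:sections}
We apply the lemma to three sections. The section $\LL-1$ of $\det$ shows that the linear extension of $\thom(\LL)$ is an equivalence
\[ \psi\colon\MSL\wedge\B^{\LL}\xrightarrow{\ \simeq\ }\Sigma^{2,1}\MGL . \]
For $\sqrt{\det}$ we use the following differences of oriented bundles of rank two:
\[ s=(\LL\oplus\LL,\LL)-(\LL\oplus\LL^\vee,\struct),\qquad
s'=(\LL^{\otimes2}\oplus\struct,\LL)-(\struct\oplus\struct,\struct). \]
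In each case $\sqrt{\det}$ returns $\LL$, and the two terms are canonically isomorphic at the base point. We obtain equivalences
\[ \varphi_s\colon\MSL\wedge\B^{\LL-\LL^\vee}\xrightarrow{\ \simeq\ }\MML,\qquad
\varphi_{s'}\colon\MSL\wedge\B^{\LL^{\otimes2}-1}\xrightarrow{\ \simeq\ }\MML . \]
\end{construction}

\subsection{The Gysin sequence}

\begin{lemma}\label{lem:gysin}
Let $Y$ be a presheaf with a virtual bundle $\zeta$ and a line bundle $\ell\colon Y\to\B$, and put $Y^\circ=Y\times_\B *$. Naturally in $(Y,\zeta,\ell)$, there are a cofiber sequence and an equivalence
\[ (Y^\circ)^\zeta\to Y^\zeta\xrightarrow{\ z\ }Y^{\zeta+\ell},\qquad\qquad Y^{\zeta+\ell}\simeq Y^{\zeta+\ell^\vee}. \]
If $\zeta$ has constant rank, then $z^*\thom(\zeta+\ell)=c_1(\ell)\cup\thom(\zeta)$.
\end{lemma}
\begin{proof}
Suppose first that $Y$ is a smooth scheme $f\colon X\to S$. Then $Y^\circ\to Y$ is the projection $p\colon\ell^\circ\to X$. The definition of the Thom space and $\A^1$-invariance give a natural cofiber sequence $p_\#\sph\to\sph\to\J(\ell)$ in $\SH(X)$, whose second map is the zero section. Smash it with $\J(\zeta)$, use the projection formula for $p_\#$, and apply $f_\#$. This gives the required sequence. It extends to all $Y$, since its three terms preserve colimits in $Y$ by \ref{T1} and universality of colimits of presheaves.

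Dualization is a pointed automorphism of $\B$, so $\ell$ and $\ell^\vee$ define the same map $Y^\circ\to Y$. Thus $Y^{\zeta+\ell}$ and $Y^{\zeta+\ell^\vee}$ are cofibers of the same map.

By naturality, the diagonal of $Y$ maps $z$ to $z\wedge\id\colon Y^0\wedge Y^\zeta\to Y^\ell\wedge Y^\zeta$. The last formula is the pullback along the diagonal of $(z\wedge\id)^*(\thom(\ell)\times\thom(\zeta))=c_1(\ell)\times\thom(\zeta)$.
\end{proof}

\begin{proposition}\label{prop:sequence}
There is a split cofiber sequence in $\SH(S)$
\[ \sph\xrightarrow{\ j\ }\B^{\LL-\LL^\vee}\xrightarrow{\ z\ }\B^{\LL} \]
with $z^*\thom(\LL)=c_1(\LL^\vee)\cup\thom(\LL-\LL^\vee)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:gysin} with $Y=\B$, $\zeta=\LL-\LL^\vee$ and $\ell=\LL^\vee$. Then $Y^\circ\to Y$ is the base point, and we get the sequence and the formula. With $\zeta=-\LL^\vee$ and $\ell=\LL$, the same lemma gives an equivalence $Y^{\LL-\LL^\vee}\simeq Y^0$, natural in presheaves $Y$ over $\B$. Applied to $*\to\B$, it identifies the arrow $j$ with the arrow $\sph\to\Sigma^\infty_{\Proj^1}\B_+$. The latter has a retraction induced by $\B\to *$.
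\end{proof}

\subsection{Proof of the splitting theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) Smash the sequence of Proposition~\ref{prop:sequence} with $\MSL$, and identify its second and third terms with $\MML$ and $\Sigma^{2,1}\MGL$ by $\varphi_s$ and $\psi$. We obtain a split cofiber sequence of $\MSL$-modules. Its first map is $i$ by Lemma~\ref{lem:free}, and its second map is
\[ \partial:=\psi\circ(\id\wedge z)\circ\varphi_s^{-1}. \]

(2) Put $\xi=\LL-\LL^\vee$. Recall that $\varphi_s=\M(m_s)$. The map $m_s$ pulls $\gamma^\ML$ back to $\gamma^\SL\boxplus\xi$, and it pulls $\sqrt{\det}$ back to the line bundle $\LL$ on the second factor. Therefore, in $\MGL^{2,1}(\MSL\wedge\B^\xi)$,
\begin{align*}
\varphi_s^*\bigl([-1]_F(c_1(\sqrt{\det}))\cup\thom(\gamma^\ML)\bigr)
&=\thom(\gamma^\SL)\times\bigl(c_1(\LL^\vee)\cup\thom(\xi)\bigr)\\
&=\thom(\gamma^\SL)\times z^*\thom(\LL)\\
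&=\psi\circ(\id\wedge z)=\varphi_s^*\partial .
\end{align*}
The second equality is Proposition~\ref{prop:sequence}, and the third is the definition of $\psi$. As $\varphi_s$ is an equivalence, $\partial$ corresponds to the stated class. Since $\MML$ is the free module on $\B^\xi$, a linear map out of it is determined up to homotopy by its composite with $\M(s)\colon\B^\xi\to\MML$. This composite depends only on the underlying map in $\SH(S)$, which proves uniqueness.

(3) The pointed map $\Proj^\infty\to\B$ classifying $\struct(-1)$ is a motivic equivalence, being the quotient by $\Gm$ of the motivic equivalence $\A^\infty\smallsetminus\{0\}\to S$; see \cite[\S 4, Proposition 3.7]{MV}. So $\varphi_{s'}$ and \ref{T2} give a bijection
\[ [\MML,\MSL]_{\MSL}\cong\MSL^{0,0}\bigl(\B^{\LL^{\otimes2}-1}\bigr)\cong\MSL^{2,1}\bigl(\Th_{\Proj^\infty}(\struct(-2))\bigr),\qquad r\mapsto t . \]
By the last claim of Lemma~\ref{lem:free}, $t|_{\Proj^0}$ is the $(2,1)$-suspension of $r\circ i\in[\MSL,\MSL]_\MSL=\MSL^{0,0}(S)$. Hence $r$ is a retraction of $i$ if and only if $t|_{\Proj^0}=\Sigma^{2,1}1$.
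\end{proof}

\begin{remark}
The first equality in the proof of (2) holds with $[-1]_F$ replaced by any power series. Since $\MGL^{*,*}(\B)$ consists of the power series in $c_1(\LL)$, it shows that the $\MSL$-linear operations $\MML\to\Sigma^{*,*}\MGL$ correspond exactly to the power series in $c_1(\sqrt{\det})$. This recovers \cite[Lemma 4.22]{NZ}, an analogue of the description of $\mathrm{SU}$-linear operations in complex cobordism by Chernykh and Panov \cite{CP}.
\end{remark}

\begin{thebibliography}{EHK+20}

\bibitem[Ana20]{Ana} A.~Ananyevskiy, \emph{SL-oriented cohomology theories}, in: Motivic Homotopy Theory and Refined Enumerative Geometry, Contemp. Math. \textbf{745} (2020), 1--20.

\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BW25]{BW} T.~Brazelton and M.~Wendt, \emph{The Chow--Witt rings of the classifying space of quadratically oriented bundles}, arXiv:2501.06302.

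\bibitem[CF66]{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Torsion in SU-bordism}, Mem. Amer. Math. Soc. \textbf{60} (1966).

\bibitem[CP23]{CP} G.~Chernykh and T.~Panov, \emph{$SU$-linear operations in complex cobordism and the $c_1$-spherical bordism theory}, Izv. RAN Ser. Mat. \textbf{87} (2023), no.~4; arXiv:2106.11876.

\bibitem[DDK+24]{Smith} A.~Debray, S.~K.~Devalapurkar, C.~Krulewski, Y.~L.~Liu, N.~Pacheco-Tallaj and R.~Thorngren, \emph{The Smith fiber sequence and invertible field theories}, arXiv:2405.04649.

\bibitem[EHK+20]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020), e14.

\bibitem[HJNY22]{HJNY} M.~Hoyois, J.~Jelisiejew, D.~Nardin and M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, J. Reine Angew. Math. \textbf{793} (2022), 105--142.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

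\bibitem[MV99]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

\bibitem[Nan23]{Nan} A.~Nandy, \emph{An interpolation between special linear and general algebraic cobordism MSL and MGL}, arXiv:2310.15721.

\bibitem[NZ26]{NZ} A.~Nandy and E.~Zolotarev, \emph{On the metalinear algebraic cobordism spectrum}, arXiv:2606.12001.

\bibitem[PW23]{PW} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra MSL and MSp}, St. Petersburg Math. J. \textbf{34} (2023), no.~1.

\bibitem[R\"on10]{Ron} O.~R\"ondigs, \emph{Theta characteristics and stable homotopy types of curves}, Q. J. Math. \textbf{61} (2010), no.~3, 351--362.

\bibitem[Voe98]{Voe} V.~Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory}, Doc. Math., Extra Vol.~I (1998), 579--604.

\bibitem[Zol26]{Zol} E.~Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, Adv. Math. \textbf{493} (2026), Paper no.~110922.

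\end{thebibliography}

\end{document}
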